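\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Rpos}{\mathbb R_{\geq 0}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\untime}{\mathsf{untime}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\exact}{\mathsf{exact}}
\newcommand{\betw}{\mathsf{between}}
\newcommand{\vague}{\mathsf{vague}}

\title{Timed games and deterministic separability\\ by counting ticks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
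\maketitle

\begin{abstract}
Clemente, Lasota, and Piórkowski proved that one can decide whether two
nondeterministic timed automata with epsilon transitions are separated by a
deterministic one with a given number of clocks, even if its maximal constant is
not given. They derived this from a corresponding theorem on the synthesis of
timed controllers. We give a short proof of both results in full generality.
We replace the timed game by an untimed one, in which each clock is described by
a counter and a three-valued report. The maximal constant becomes a threshold on
the counters, and a pigeonhole argument on a Mealy machine eliminates it.
\end{abstract}

\section{Introduction}

\paragraph{Separability.}
A separator of two languages is a language that includes the first and is
disjoint from the second. When it comes from a simple class, it explains in
simple terms why the two languages do not meet. Whether such an explanation
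exists is a well-studied decision problem, for instance for regular languages
and first-order definable separators~\cite{PZ}, or for one-counter nets and
regular separators~\cite{CL}. This paper is about its timed version.

\paragraph{Timed automata.}
Timed automata~\cite{AD} cannot always be determinised, and it is undecidable
whether a given one can be~\cite{Finkel,Tripakis}. Clemente, Lasota, and
Piórkowski~\cite{CLP} asked instead for deterministic separators. The input
consists of two nondeterministic timed automata with epsilon transitions. In the
\emph{$k,m$-deterministic separability problem} one looks for a separator
recognised by a deterministic timed automaton with $k$ clocks and constants of
absolute value at most $m$. In the \emph{$k$-deterministic separability problem}
the constants are unrestricted. Their main result is the following.

\begin{theorem}[\cite{CLP}]\label{thm:sep}
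For all $k,m\in\N$, both $k,m$-deterministic separability and $k$-deterministic
separability are decidable.
\end{theorem}

\paragraph{Timed games.}
Theorem~\ref{thm:sep} follows from two results on games. Player~I produces an
infinite timed word, Player~II answers each letter at once, and Player~I wins if
the outcome is accepted by a given timed automaton. The \emph{$k,m$-timed} and
\emph{$k$-timed synthesis problems} ask whether Player~II can win using a timed
controller whose resources are limited as above.

\begin{theorem}[\cite{CLP}]\label{thm:km}
For all $k,m\in\N$, $k,m$-timed synthesis is decidable.
\end{theorem}

\begin{theorem}[\cite{CLP}]\label{thm:k}
For all $k\in\N$, $k$-timed synthesis is decidable.
\end{theorem}

We prove all three theorems anew, using only the region construction and the
Büchi--Landweber theorem. The difficulty lies in Theorem~\ref{thm:k}, where
infinitely many values of $m$ must be handled at once.

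The proof in~\cite{CLP} first makes the winning condition zero-starting and
strictly monotonic. It then sets up a second timed game, in which Player~II
issues and cancels requests to track clocks and Player~I answers with fractional
regions. Controllers for this game are put in a normal form in order to be
translated back. Finally, $m$ is bounded by pumping a timed play, whose
timestamps are repaired with an automorphism of $(\mathbb R,\leq,+1)$.

Two changes make all of this unnecessary. First, Player~I may simply announce a
\emph{tick} when a clock reaches its next integer value, and the ticks are
counted. He never describes how different clocks relate to each other, and the
constant $m$ only says when he may stop ticking. Second, we discard time
\emph{before} eliminating $m$, and we impose the finiteness condition that
replaces $m$ on all plays, including those that cannot be timed. A pumped play
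therefore needs no timestamps.

Several ideas are borrowed. The reduction from separability to synthesis is
from~\cite{CLP}, and so is the plan of having Player~I signal elapsed time units
and of relaxing a bound to a finiteness condition. Solving timed synthesis with
fixed resources through an untimed game goes back to D'Souza and
Madhusudan~\cite{DM}. Recovering a bound from the memory size of a strategy is a
known device. We use it as Bojańczyk does for limitedness~\cite{Boj}, and it also
underlies the alternating-colour technique~\cite{KPV}. Keeping diagonal
constraints in finite memory is standard~\cite{BPDG}. What is new is the game of
Section~\ref{sec:solve} and the short argument it allows. We know of no earlier
proof of Theorem~\ref{thm:k} besides that of~\cite{CLP}, although we have not been
able to consult the thesis~\cite{Pio}, which also studies these games.

\section{Preliminaries}

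The models are those of~\cite{CLP}. A \emph{timed word} over a finite alphabet
$\Sigma$ is a finite or infinite sequence $(a_1,t_1)(a_2,t_2)\cdots$ with
$a_i\in\Sigma$ and real timestamps $0\leq t_1\leq t_2\leq\cdots$. Timestamps may
repeat and need not diverge. The operation $\untime$ erases them.

\paragraph{Clocks, constraints, and regions.}
A \emph{valuation} of a finite set of clocks $X$ is a map $\mu:X\to\Rpos$.
A \emph{constraint} is a Boolean combination of atoms $x\sim z$ and
\emph{diagonal} atoms $x-y\sim z$, where $x,y\in X$, $z\in\mathbb Z$, and
${\sim}\in\{<,\leq,=,\geq,>\}$. An \emph{$m$-atom} is an atom with $|z|\leq m$.
An \emph{$m$-region} is a class of the equivalence ``satisfying the same
$m$-atoms'' on valuations. We write $\Reg(X,m)$ for the finite set of
$m$-regions.

\paragraph{Timed automata.}
A \emph{timed automaton} $\A$ has finitely many locations, some initial and some
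final, finitely many clocks, and finitely many rules $(p,a,\varphi,Y,q)$ with
$a\in\Sigma\cup\{\varepsilon\}$. A run starts at time $0$ in an initial location
with all clocks equal to $0$. It alternates between delays, in which all clocks
grow at rate $1$, and applications of rules. The rule above applies in location
$p$ if the constraint $\varphi$ holds. It resets the clocks in $Y$ to $0$, moves
to $q$, and reads $a$ at the current time, or nothing if $a=\varepsilon$. The
language $L(\A)$ consists of the words read by finite runs that end in a final
location. The language $L^\omega(\A)$ consists of the infinite words read by runs
that visit final locations infinitely often.

The automaton is \emph{deterministic} if it has one initial location, has no
$\varepsilon$-rules, and any two rules with the same $p$ and $a$ and jointly
satisfiable constraints have the same $Y$ and $q$. A \emph{$k,m$-DTA} is a
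deterministic timed automaton with at most $k$ clocks that uses only $m$-atoms.

\begin{theorem}[\cite{AD}; see \cite{BPDG} for $\varepsilon$-rules and diagonal
atoms]\label{thm:AD}
From a timed automaton $\A$ one can compute a finite automaton for
$\untime(L(\A))$ and a Büchi automaton for $\untime(L^\omega(\A))$.
\end{theorem}

This is the region construction. Valuations in the same region can match each
other's delays and rules, so the paths of the region graph are exactly the images
of runs. No progress condition is needed, since time need not diverge.

\section{Timed synthesis games}

Let $A,B$ be finite nonempty alphabets and let $W=L^\omega(\W)$ for a timed
automaton $\W$ over $A\times B$. In round $i$ of the game $G(W)$, Player~I picks
$a_i\in A$ and a time $t_i\geq t_{i-1}$, where $t_0=0$, and Player~II replies with
$b_i\in B$. Player~I wins if the \emph{play} $(a_1,b_1,t_1)(a_2,b_2,t_2)\cdots$
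lies in $W$.

A \emph{$k,m$-controller} for Player~II has a set $X$ of $k$ clocks, a finite set
$L$ of locations, an initial location $\ell_0$, and a function
\[
  \delta: L\times A\times\Reg(X,m)\to L\times B\times 2^X .
\]
In round $i$ it computes $(\ell_i,b_i,Y_i)=\delta(\ell_{i-1},a_i,r_i)$, replies
$b_i$, and resets $Y_i$. Here $r_i$ is the region of the valuation that gives
each clock the time elapsed since its last reset in an earlier round, or since
time $0$ if there was none. The plays obtained in this way \emph{conform} to the
controller, which is \emph{winning} if none of them lies in $W$. Given $\W$, the
$k,m$-timed synthesis problem asks whether there is a winning $k,m$-controller,
and the $k$-timed synthesis problem asks whether there is one for some $m$.

An \emph{untimed game} is played in the same way without timestamps, and is given
by Player~I's winning set $V\subseteq(A\times B)^\omega$. An \emph{untimed
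controller} is a finite Mealy machine, with $\delta:L\times A\to L\times B$. We
say that Player~II \emph{wins $V$} if she has an untimed controller with no
conforming play in $V$.

\begin{theorem}[Büchi and Landweber~\cite{BL}]\label{thm:BL}
Given an $\omega$-regular language $V$, one can decide whether Player~II wins $V$.
\end{theorem}

\section{Deterministic separability}

For completeness, we give the reduction of separability to synthesis
from~\cite{CLP}. Let $\A,\B$ be timed automata over $\Sigma$. By
Theorem~\ref{thm:AD} we can test whether both accept the empty word, in which
case they are not separable. Assume that they do not both accept it.

\begin{lemma}\label{lem:sep}
One can compute a timed automaton $\W$ such that, for all $k$ and $m$, some
$k,m$-DTA separates $L(\A)$ and $L(\B)$ if, and only if, there is a winning
$k,m$-controller in $G(L^\omega(\W))$.
\end{lemma}

\begin{proof}
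Take $A=\Sigma$ and $B=\{\acc,\rej\}$. Call a nonempty finite play \emph{wrong}
if Player~I's timed word is in $L(\A)$ and the last reply is $\rej$, or it is in
$L(\B)$ and the last reply is $\acc$. The automaton $\W$ chooses $\A$ or $\B$ and
simulates it on Player~I's word, remembering the last reply. Its only final
location is a new sink that loops on all letters. The sink is entered by an
$\varepsilon$-rule from a final location of $\A$ if the last reply is $\rej$, and
from a final location of $\B$ if it is $\acc$.

Every play accepted by $\W$ has a wrong prefix. Conversely, Player~I can extend a
wrong play to an accepted one whatever the replies are: he makes his next move
after the accepting run of $\A$ or $\B$, including its trailing
$\varepsilon$-steps, has ended. So a controller is winning exactly when no finite
play conforming to it is wrong.

A winning controller becomes a separating DTA if we store the last reply in the
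location and declare the locations storing $\acc$ final. The initial location
stores $\acc$ exactly when $\A$ accepts the empty word. Conversely, take a
separating $k,m$-DTA and make it total by adding a rejecting sink. Its next step
depends only on the location, the letter, and the $m$-region. It becomes a
winning controller by replying $\acc$ exactly when it enters a final location.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The automaton $\W$ in Lemma~\ref{lem:sep} does not depend on $m$. The two claims
thus follow from Theorems~\ref{thm:km} and~\ref{thm:k}, respectively.
\end{proof}

\section{Solving the timed synthesis problems}\label{sec:solve}

Fix a game $G(W)$ with $W=L^\omega(\W)$, and a set $X$ of $k$ clocks disjoint
from those of $\W$. We define untimed games $V_0,V_1,\dots$ such that $V_m$
captures $k,m$-controllers, and then one game $V_\infty$ that captures them for
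all $m$ together.

\subsection{Solving the $k,m$-timed synthesis problem}

The alphabets of the two players in the untimed games are
\[
  A' = X \;\uplus\; \bigl(A\times\{\exact,\betw,\vague\}^X\bigr)
  \qquad\text{and}\qquad
  B' = B\times 2^X .
\]
A round in which Player~I plays $x\in X$ is a \emph{tick of $x$}. Player~II's
reply to it is ignored. In the other rounds, called \emph{proper}, Player~I plays
a letter $a$ together with a \emph{report} $g(x)$ on each clock $x$. Player~II
replies with some $(b,Y)$, and we say that the clocks in $Y$ are \emph{reset}.

In any round, the \emph{counter} $c(x)$ is the number of earlier ticks of $x$
since the last reset of $x$. A \emph{timing} of a play assigns nondecreasing
nonnegative timestamps to its rounds. Given a timing, let $\mu(x)$ be the time
elapsed since the last reset of $x$. Both $c$ and $\mu$ are taken before the
current round has any effect, and are measured from the start if $x$ has not yet
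been reset. Ticks and reports are assertions about $\mu$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  \text{move} & \text{assertion} & \text{guard (for Lemma~\ref{lem:reg})}\\[2pt]
  \hline
  \text{tick of }x & \mu(x)=c(x)+1      & x=1\\
  g(x)=\exact      & \mu(x)=c(x)        & x=0\\
  g(x)=\betw       & c(x)<\mu(x)<c(x)+1 & 0<x<1\\
  g(x)=\vague      & \mu(x)>c(x)        & x>0
\end{array}
\]
A timing is \emph{honest} if it makes all assertions in the play true.

Let $V$ be the set of plays that have infinitely many proper rounds and admit an
honest timing under which the triples $(a,b,t)$ of the proper rounds form a word
in $W$. For $m\in\N$, let
\[
  V_m=\{\,\pi\in V \mid \text{in $\pi$, a clock $x$ is reported $\vague$ only
  when $c(x)\geq m$}\,\}.
\]

\begin{example}
Let $X=\{x\}$, and suppose that the first letter of a timed play is $a$ at time
$2.5$. Player~I can honestly render it as $x\,x\,(a,\betw)$, with ticks at times
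$1$ and $2$. He can also stop ticking early and play $x\,(a,\vague)$, which only
reveals that the time exceeds $1$. The second option is allowed in $V_m$ only for
$m\leq1$.
\end{example}

\begin{lemma}\label{lem:reg}
The languages $V$ and $V_m$ are effectively $\omega$-regular.
\end{lemma}

\begin{proof}
We turn $\W$ into a timed automaton $\C$ over $A'\times B'$ with the additional
clocks $X$. The $\varepsilon$-rules are kept. Each rule reading $(a,b)$ is
replaced by rules reading $((a,g),(b,Y))$, one for each $g$ and $Y$. Such a rule
additionally tests the guards listed in the table for $g$, and additionally
resets $Y$. Finally, at each location we add loops reading the ticks of each
$x\in X$, which test $x=1$ and reset $x$.

By induction along a run, the clock $x$ of $\C$ holds $\mu(x)-c(x)$. Hence the
new guards express precisely that the timing is honest. The loops affect neither
the location nor the clocks of $\W$, so they can be deleted from a run of $\C$,
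or inserted in a run of $\W$ at the times of the ticks. It follows that $V$
consists of the words in $\untime(L^\omega(\C))$ with infinitely many proper
rounds, and Theorem~\ref{thm:AD} applies. The extra condition in $V_m$ is checked
by a finite automaton that stores the values $\min(c(x),m)$.
\end{proof}

\begin{lemma}\label{lem:main}
For every $m\in\N$, there is a winning $k,m$-controller in $G(W)$ if, and only
if, Player~II wins $V_m$.
\end{lemma}

\begin{proof}
For the ``only if'' direction, let $\M$ be a winning $k,m$-controller. We build
an untimed controller $\M'$ that simulates $\M$ in the proper rounds. It stores
the location of $\M$, the values $\min(c(x),m+1)$, and the truth values of the
diagonal $m$-atoms. In a play of $V_m$ with an honest timing, these data and the
reports determine the $m$-region of $\mu$ in each proper round, as follows.
\begin{itemize}
\item If $c(x)>m$ or $g(x)=\vague$, then $\mu(x)>m$. Otherwise $c(x)$ is stored
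  exactly, and the report says whether $\mu(x)=c(x)$ or $c(x)<\mu(x)<c(x)+1$.
  In each case all $m$-atoms $x\sim z$ are decided.
\item The difference of two clocks $x,y$ is initially $0$ and does not change as
  time passes. After a proper round it equals $\mu(x)-\mu(y)$, $\mu(x)$,
  $-\mu(y)$, or $0$, depending on which of $x,y$ are reset. So the stored
  diagonal $m$-atoms can be updated from the $m$-region of $\mu$.
\end{itemize}
On a move $(a,g)$, the controller $\M'$ computes a region by these rules (an
arbitrary one if the data are inconsistent). It performs the step of $\M$ on $a$
and this region, and replies with the resulting pair $(b,Y)$. Suppose that a play
conforming to $\M'$ lies in $V_m$, and take a timing that witnesses this. By
induction all computed regions are correct. The proper rounds therefore form a
play in $W$ that conforms to $\M$, a contradiction.

For the ``if'' direction, let $\M'$ be an untimed controller that wins $V_m$. We
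build a $k,m$-controller $\M$ that plays the role of Player~I against $\M'$,
ticking each clock when it reaches the values $1,\dots,m$. It stores the location
of $\M'$ and the counters $c\in\{0,\dots,m\}^X$. Initially and after each round,
it maintains the invariant
\begin{equation}\label{eq:inv}
  c(x)=\min(\lfloor v\rfloor,m),
  \quad\text{where $v$ is the current value of $x$.}
\end{equation}
Suppose that $\M$ receives $a$ at time $t$, with clock valuation $\mu$. Call a
pair $(x,j)\in X\times\N$ \emph{pending} if $c(x)<j\leq m$ and $\mu(x)\geq j$.
Its \emph{due time} is $s(x,j)=t-\mu(x)+j$, the moment when $x$ had value $j$.
This is at most $t$, and by~\eqref{eq:inv} it is later than the time of the
previous round (or than $0$, in the first round). Moreover,
\begin{equation}\label{eq:order}
  s(x,i)\leq s(y,j) \iff \mu(x)-\mu(y)\geq i-j .
\end{equation}
The controller $\M$ does the following.
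\begin{enumerate}
\item For each pending pair $(x,j)$, in order of due times, it feeds a tick of
  $x$ to $\M'$ and increments $c(x)$. Ties are broken by a fixed order on $X$.
  Afterwards $c(x)=\min(\lfloor\mu(x)\rfloor,m)$ for every $x$.
\item It feeds $(a,g)$ to $\M'$. Here $g(x)=\vague$ if $\mu(x)>m$. Otherwise
  $g(x)$ is $\exact$ if $\mu(x)$ is an integer, and $\betw$ if it is not.
\item Given the reply $(b,Y)$ of $\M'$, it outputs $b$ and resets the clocks in
  $Y$ together with their counters. Now~\eqref{eq:inv} holds again.
\end{enumerate}
The pending pairs, their order (by~\eqref{eq:order}), and $g$ depend only on $c$
and on the $m$-region of $\mu$. So $\M$ is indeed a $k,m$-controller.

Consider a play conforming to $\M$, and the play $\pi$ that $\M$ conducts with
$\M'$ along it. Give each tick of $\pi$ its due time, and each proper round its
original time. These timestamps are nondecreasing. They are honest, because at
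the tick for $(x,j)$ the clock $x$ has value $j$ and its counter is $j-1$, and
the reports are true by step~1. A clock is reported $\vague$ only when its
counter is $m$. Thus, if the timed play were in $W$, then $\pi$ would be in
$V_m$, which is impossible since $\pi$ conforms to $\M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:km}]
By Lemma~\ref{lem:main} it suffices to decide whether Player~II wins $V_m$.
Lemma~\ref{lem:reg} and Theorem~\ref{thm:BL} allow us to do so.
\end{proof}

\subsection{Solving the $k$-timed synthesis problem}

It remains to decide whether Player~II wins $V_m$ for some $m$. This question no
longer involves time. We let Player~II choose when vague reports become allowed,
and only require that she does not postpone this forever.

Extend her alphabet to $B'\times2^X$: in every round, proper or not, she also
\emph{releases} a set of clocks. A clock is \emph{free} in round $n$ if it was
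released in some round $i<n$ and was not reset in any of the rounds
$i,\dots,n-1$. Let $V_\infty$ be the set of plays satisfying at least one of the
following conditions.
\begin{enumerate}
\item[(a)] With the releases erased, the play is in $V$, and clocks are reported
  $\vague$ only when they are free.
\item[(b)] Some clock ticks infinitely often, but is reset or released only
  finitely often.
\end{enumerate}
A finite automaton can keep track of the free clocks, so $V_\infty$ is
effectively $\omega$-regular by Lemma~\ref{lem:reg}. Note that (b) does not
require the play to have an honest timing.

\begin{lemma}\label{lem:inf}
Player~II wins $V_\infty$ if, and only if, she wins $V_m$ for some $m\in\N$.
\end{lemma}

\begin{proof}
For the ``if'' direction, take a controller that wins $V_m$. Let it also store
the values $\min(c(x),m)$, and release $x$ in every round in which $c(x)\geq m$.
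A clock that ticks infinitely often and is reset finitely often is then released
in almost every round, so no conforming play satisfies~(b). A free clock has
$c(x)\geq m$, so a conforming play satisfying~(a) would give a play in $V_m$
conforming to the original controller. Hence no conforming play satisfies~(a)
either.

For the ``only if'' direction, let $\M$ be a controller with $N$ locations that
wins $V_\infty$. We claim that, in every play conforming to $\M$, a clock $x$ is
free whenever $c(x)\geq N$. Otherwise, some block of consecutive rounds contains
$N$ ticks of $x$, and neither a reset nor a release of $x$. Consider the location
of $\M$ just before the first of these ticks, and its locations just after each
of them. Two of these $N+1$ locations coincide. Player~I can repeat forever the
moves he made between the two, and $\M$ will repeat its replies. The resulting
play conforms to $\M$ and satisfies~(b), a contradiction.

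By the claim, a play conforming to $\M$ that lies in $V_N$ once the releases are
erased would satisfy~(a). There is no such play, so $\M$ without its releases
wins $V_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
By Lemmas~\ref{lem:main} and~\ref{lem:inf}, there is a winning $k,m$-controller
in $G(W)$ for some $m$ exactly when Player~II wins $V_\infty$. This is decidable
by Theorem~\ref{thm:BL}.
\end{proof}

\section{Future work}

The proof also gives upper bounds. The region construction yields a Büchi
automaton for $V_\infty$ whose number of states $s$ is exponential in $k$ and in
the size of the input. It has an equivalent deterministic parity automaton with
$2^{O(s\log s)}$ states and $O(s)$ priorities~\cite{Pit}. Parity games with $v$
vertices and $d$ priorities are positionally determined and can be solved in time
$v^{O(d)}$~\cite{Zie}. Hence $k$-timed synthesis and $k$-deterministic
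separability are decidable in doubly exponential time. By the proof of
Lemma~\ref{lem:inf}, a doubly exponential constant $m$ suffices whenever any
constant does. We have not examined whether these bounds are optimal for
separability.

Our argument needs the number of clocks to be given. Without this assumption
timed synthesis is undecidable~\cite{CLP,LLPP}, while deterministic separability
is, as far as we know, still open~\cite{LLPP}.

\end{document}
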